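\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CO}{\mathcal C_\Omega}
\newcommand{\Hn}{\mathcal H^n}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Optimal $C^{1,\alpha}$ estimates for the parallel refractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best H\"older exponent for the gradient of a parallel refractor when the source measure of a ball of radius $r$ is at most $Cr^s$ and the target measure of such a ball is at least $r^t/C$. For targets that are Lipschitz graphs, the estimate needs only the weak Ma--Trudinger--Wang condition, which we also show to be necessary. The same exponent is obtained for generated Jacobian equations under the strong condition.
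\end{abstract}
\maketitle

\section{Introduction}

A beam of vertical rays leaves a domain $\Omega\subset\R^n$, $n\ge2$, with energy distributed according to a measure $\mu$. It travels in a medium of refractive index $n_1$ until it meets the graph of a function $u$, above which the index is $n_2<n_1$. We call $u$ a \emph{parallel refractor} if the refracted rays land on a given target $\Sigma\subset\R^{n+1}$, where they are required to deposit a prescribed measure $\sigma$. The question studied here is how much continuity of $Du$ follows from the one-sided bounds
\begin{equation}\label{eq:introgrowth}
\mu(B_r)\le C\,r^s,\qquad \sigma(B_r)\ge r^t/C,\qquad 0<s\le n\le t,
\end{equation}
where the second ball is centered on $\Sigma$.

Abedin, Guti\'errez and Tralli \cite[Theorem 5.4]{AGT} treated the case $t=n$, $s>n-1$. Under a strong condition of Ma--Trudinger--Wang type on $\Sigma$, they proved that $u$ is locally $C^{1,\alpha_0}$ with
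\[
\alpha_0=\frac{s-n+1}{3n-1+s}.
\]
This is the exponent found by Loeper \cite{Loe} in optimal transport, and Jeong \cite{J} extended it to generated Jacobian equations. When $\mu$ has a density in $L^p$, $p>(n+1)/2$, the sharp exponent was found by Liu \cite{Liu} for optimal transport and by Rankin \cite{R} for $C^4$ generating functions; it equals $1/(2n-1)$ for bounded densities. Rankin also indicates how to treat \eqref{eq:introgrowth} with $s<n$ by enclosing a section in a ball, which leads again to $\alpha_0$. All these results assume the strong condition and a target measure bounded below by a multiple of Lebesgue measure. Under the weak condition, Guillen and Kitagawa \cite{GK} obtain a non-explicit exponent, for densities bounded both above and below.

Our main result, Theorem \ref{thm:main}, states that \eqref{eq:introgrowth} implies $u\in C^{1,\alpha}$ with
\begin{equation}\label{eq:alpha}
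\alpha=\alpha(s,t)=\frac{2s-t-n+2}{3t+n-2},
\end{equation}
whenever this number is positive. For $t=n$ it equals $(s-n+1)/(2n-1)$, which is more than $2\alpha_0$. Both measures may have singular parts, and the case $t>n$ lets the target density vanish. To our knowledge, \eqref{eq:alpha} was known only for $s=t=n$, and there only for smooth targets. Theorem \ref{thm:sharp} shows that, already for a flat screen, the exponent is optimal for every $(s,t)$, and that no H\"older estimate holds when $\alpha(s,t)\le0$.

We also weaken the geometric hypothesis. If $\Sigma$ is a Lipschitz graph, it suffices that the weak condition (AW) hold from the points near the refractor; see Theorem \ref{thm:weakstrong}. Conversely, Theorem \ref{thm:necessity} gives refractors with bounded densities that are not $C^1$, near any point from which (AW) fails. Our estimates are valid up to the boundary of an arbitrary compact source. Under the strong condition the method does not depend on the optical model: Theorem \ref{thm:GJE} gives the exponent \eqref{eq:alpha} for generated Jacobian equations, and in particular for optimal transport.

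The proof follows the volume comparison of Loeper, which was adapted to refractors in \cite{GT,AGT,GT2}. That argument shows that a tube around an arc of the target receives its light from a ball of the source. We show that the light comes from a thin curved layer inside this ball, and we cover the layer by much smaller balls. The proportions of the layer are those in Liu's estimate for the shape of sections \cite{Liu}, although we use neither sections nor Aleksandrov estimates. Regions of space where reflectors and refractors are smooth were described, for smooth targets, by Karakhanyan and Wang \cite{KW} and Karakhanyan \cite{K}. Their formulas involve the second fundamental form of the target and the distance along the ray. For smooth targets, Theorem \ref{thm:weakstrong} can be read from formulas of this kind; our proof uses no second derivatives. For recent boundary estimates in optimal transport with smooth costs and positive densities, see \cite{HW}.

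Section \ref{sec:prelim} collects facts about hyperboloids and defines refractors. Section \ref{sec:target} states the conditions on the target and proves an identity for three hyperboloids through a point. In Section \ref{sec:weakstrong} we pass from the weak condition to the strong one. Section \ref{sec:main} contains the H\"older estimates and the counterexamples. Generated Jacobian equations are treated in the Appendix, Section \ref{sec:app}.

\section{Definitions and Preliminary Results}\label{sec:prelim}

We write $X=(x,x_{n+1})$, $Y=(y,y_{n+1})$ and $\kappa=n_1/n_2>1$. Let $\Omega\subset\R^n$ be a bounded convex domain, let $\CO=\overline\Omega\times[0,\tau_0]$, and let $\Sigma\subset\R^n\times[\tau_1,\tau_2]$ be compact. With $\Delta=\max_{Y\in\Sigma}\diam(\Omega\cup\{y\})$, we assume
\begin{equation}\label{eq:compat}
\tau_1\ge\tau_0+\frac{\kappa\Delta}{\kappa-1},
\end{equation}
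which is part of the compatibility condition of \cite{AGT}. A constant is \emph{structural} if it depends only on $n,\kappa,\Delta,\tau_0,\tau_1,\tau_2$.

\subsection{Hyperboloids}

Set
\[
c(X,Y)=\kappa(y_{n+1}-x_{n+1})-|Y-X|,\qquad
H(X,Y)=\kappa|Y-X|-(y_{n+1}-x_{n+1}).
\]
For $X\in\CO$ and $Y$ in the convex hull of $\Sigma$, \eqref{eq:compat} gives
\begin{equation}\label{eq:lower}
c(X,Y)\ge(\kappa-1)\Delta,\qquad H(X,Y)\ge(\kappa-1)|Y-X|\ge\kappa\Delta.
\end{equation}
In particular the direction $\Lambda=(Y-X)/|Y-X|$ satisfies $\kappa\Lambda_{n+1}>1$, so there is no total reflection.

For $b>0$, the set $\{c(\cdot,Y)=b\}$ is the sheet of a hyperboloid that refracts vertical rays into $Y$. It is the graph of
\[
\phi_{Y,b}(x)=y_{n+1}-\frac{\kappa b}{\kappa^2-1}-\sqrt{\frac{b^2}{(\kappa^2-1)^2}+\frac{|x-y|^2}{\kappa^2-1}} .
\]
The one through $X_0$ is $\phi(x,Y,X_0)=\phi_{Y,c(X_0,Y)}(x)$. The difference quotients of $-c$ in $x_{n+1}$ lie in $[\kappa-1,\kappa+1]$. Hence, for every $X\in\R^{n+1}$,
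\begin{equation}\label{eq:shift}
c(X_0,Y)-c(X,Y)=\theta\,\bigl(x_{n+1}-\phi(x,Y,X_0)\bigr)\quad\text{for some }\theta\in[\kappa-1,\kappa+1].
\end{equation}

From $H^2=c^2+(\kappa^2-1)|x-y|^2$ we find that the slope at $X$ of the hyperboloid with focus $Y$ is
\begin{equation}\label{eq:slope}
v(X,Y):=D\phi_{Y,c(X,Y)}(x)=\frac{y-x}{H(X,Y)}=\frac{(\Lambda_1,\dots,\Lambda_n)}{\kappa-\Lambda_{n+1}}.
\end{equation}
Since $H+\kappa c=(\kappa^2-1)(y_{n+1}-x_{n+1})$, we also have
\begin{equation}\label{eq:ray}
Y=X+H\,(v,\gamma(v)),\qquad \gamma(v)=\frac{1+\kappa\sqrt{1-(\kappa^2-1)|v|^2}}{\kappa^2-1}.
\end{equation}

The function $\phi$ is smooth in all its variables where $c(X_0,Y)>0$. By \eqref{eq:lower}, there are structural constants $C$ and $L<(\kappa^2-1)^{-1/2}$ such that, for $X_0\in\CO$, $Y,Y'\in\Sigma$ and $\dist(x,\Omega)\le1$,
\begin{gather}
|D_x\phi(x,Y,X_0)|\le L,\qquad |D^2_x\phi(x,Y,X_0)|\le C,\label{eq:d1}\\
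|D^j_x\phi(x,Y,X_0)-D^j_x\phi(x,Y',X_0)|\le C|Y-Y'|,\qquad j=1,2.\label{eq:d2}
\end{gather}
Integrating the case $j=1$ from $x_0$ gives
\begin{equation}\label{eq:d3}
|\phi(x,Y,X_0)-\phi(x,Y',X_0)|\le C|x-x_0||Y-Y'|.
\end{equation}

\subsection{Definition of refractor}

\begin{Definition}
Let $D\subset\overline\Omega$ be compact. A function $u:D\to[0,\tau_0]$ is a refractor on $D$ if, for each $x_0\in D$ and $X_0=(x_0,u(x_0))$, the set
\[
F_u(x_0)=\{Y\in\Sigma:\ u\ge\phi(\cdot,Y,X_0)\text{ on }D\}
\]
is not empty. For $E\subset\Sigma$ we let $\mathcal T_u(E)=\{x\in D: F_u(x)\cap E\neq\emptyset\}$.
\end{Definition}

By \eqref{eq:d1}, refractors are $L$-Lipschitz. Those of \cite{AGT} extend to refractors on $D=\overline\Omega$. By \eqref{eq:shift},
\begin{equation}\label{eq:max}
Y\in F_u(x_0)\iff x_0\text{ maximizes }x\mapsto c((x,u(x)),Y)\text{ on }D.
\end{equation}
In particular $\mathcal T_u(Y)\ne\emptyset$ for every $Y\in\Sigma$.

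Let $\sigma$ be a finite Borel measure on $\Sigma$ and $\mu$ an outer measure on $D$. The only relation between them that we use is
\begin{equation}\label{eq:energy}
\sigma(E)\le\mu(\mathcal T_u(E))\qquad\text{for all compact }E\subset\Sigma .
\end{equation}
Conservation of energy is the case of equality. Since $E\subset F_u(\mathcal T_u(E))$, the inequality also holds for every refractor if $\mu(A)$ is defined as the outer $\sigma$-measure of $F_u(A)$.

\section{Regularity assumptions on the target}\label{sec:target}

\subsection{Parametrization of the target}

We say that $\Sigma$ is \emph{visible} from $X\in\CO$ if there is $K$ such that
\begin{equation}\label{eq:visible}
|\bar Y-\hat Y|\le K\,|v(X,\bar Y)-v(X,\hat Y)|\qquad\text{for all }\bar Y,\hat Y\in\Sigma.
\end{equation}
This holds throughout \cite{AGT}; see (3.1) there. Replacing $X$ by $X'$ changes $v(X,\bar Y)-v(X,\hat Y)$ by at most $C|X-X'||\bar Y-\hat Y|$. So \eqref{eq:visible} persists near $X$, with constant $2K$.

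If $\Sigma$ is visible from $X$, let $V_X=v(X,\Sigma)$, let $Y_X:V_X\to\Sigma$ be the inverse of $v(X,\cdot)$, and set
\[
G_X(v)=\frac1{H(X,Y_X(v))}.
\]
Both $Y_X$ and $G_X$ are Lipschitz. If $\bar v$, $\hat v$ and $v_\lambda=(1-\lambda)\bar v+\lambda\hat v$ belong to $V_X$, we write
\[
J_\lambda=G_X(v_\lambda)-(1-\lambda)G_X(\bar v)-\lambda G_X(\hat v).
\]

\subsection{Regularity of the target}

\begin{Definition}\label{def:regular}
The target satisfies {\rm(AW)} from $X$ if it is visible from $X$, the set $V_X$ is convex, and $G_X$ is concave. It is regular from $X$, with constant $m>0$, if in addition $J_\lambda\ge m|\bar v-\hat v|^2$ for all $\bar v,\hat v\in V_X$ and $\lambda\in[\frac14,\frac34]$.
\end{Definition}

For smooth targets, the concavity of $G_X$ is the weak form of condition (A3) of \cite{MTW}, as computed in \cite[Section 4]{AGT}. The next lemma turns the maximum principle \cite[Theorem 4.1]{AGT} into an identity.

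\begin{Lemma}\label{lem:pencil}
Let $\Sigma$ be visible from $X_0\in\CO$, let $0<\lambda<1$, and suppose $\bar v,\hat v,v_\lambda\in V_{X_0}$. Let $\bar\phi,\hat\phi,\phi_\lambda$ be the hyperboloids through $X_0$ with foci $Y_{X_0}(\bar v)$, $Y_{X_0}(\hat v)$, $Y_{X_0}(v_\lambda)$. For each $x\in\overline\Omega$ there are numbers $\bar\theta,\hat\theta,\theta$, lying between two positive structural constants, such that
\begin{equation}\label{eq:pencil}
(1-\lambda)\,\bar\theta\,(\bar\phi-\phi_\lambda)(x)+\lambda\,\hat\theta\,(\hat\phi-\phi_\lambda)(x)=\theta\,J_\lambda\,|x-x_0|^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Put $z=x-x_0$ and $G=G_{X_0}$. For $v\in V_{X_0}$ and $Y=Y_{X_0}(v)$, let $w_v=\phi(x,Y,X_0)-\phi(x_0,Y,X_0)$. The point $X=X_0+(z,w_v)$ satisfies $|Y-X|=|Y-X_0|-\kappa w_v$. Squaring and using \eqref{eq:slope}, we see that $w_v$ is a root of
\[
P_v(w)=w-v\cdot z+\tfrac12G(v)\bigl(|z|^2-(\kappa^2-1)w^2\bigr).
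\]
Therefore
\[
P_v(w)=(w-w_v)\Bigl(1-\tfrac12(\kappa^2-1)G(v)(w+w_v)\Bigr).
\]
Take $w=w_{v_\lambda}$. By \eqref{eq:d1} and \eqref{eq:lower}, we have $|w|,|w_v|\le L|z|\le L\Delta$ and $G\le1/(\kappa\Delta)$. So the last factor differs from $1$ by at most $\sqrt{1-\kappa^{-2}}<1$. Call this factor $\bar\theta$ when $v=\bar v$ and $\hat\theta$ when $v=\hat v$. Now
\[
0=P_{v_\lambda}(w)=(1-\lambda)P_{\bar v}(w)+\lambda P_{\hat v}(w)+\tfrac12J_\lambda\bigl(|z|^2-(\kappa^2-1)w^2\bigr),
\]
and the last bracket lies between $(1-(\kappa^2-1)L^2)|z|^2$ and $|z|^2$. This is \eqref{eq:pencil}.
\end{proof}

Suppose $\Sigma$ is regular from $X_0$ and $\lambda\in[\frac14,\frac34]$, and let $\bar Y,\hat Y$ be the foci of $\bar\phi,\hat\phi$. Both weights on the left of \eqref{eq:pencil} are then comparable to $1$. Adding and subtracting $\max\{\bar\phi,\hat\phi\}$ in each term, we obtain on $\overline\Omega$
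\begin{equation}\label{eq:gain}
\max\{\bar\phi,\hat\phi\}-\phi_\lambda\ \ge\ \frac1C\Bigl(|\bar\phi-\hat\phi|+|\bar Y-\hat Y|^2|x-x_0|^2\Bigr),
\end{equation}
where $C$ depends on the structure, $K$ and $m$. The term $|\bar\phi-\hat\phi|$ will produce the improvement in the exponent.

\begin{Remark}\label{rem:same}
In \cite[Definition 3.1]{AGT}, regularity from $X^*$ means the following, for all $X_0$ near $X^*$ and $\lambda\in[\frac14,\frac34]$: the points $Y_{X_0}(v_\lambda)$ are defined, and \eqref{eq:gain} holds near $x_0$ without the term $|\bar\phi-\hat\phi|$. The compact set $V_{X_0}$ is then convex. If $x_0\in\Omega$ and $\bar v\ne\hat v$, the set $\{\bar\phi=\hat\phi\}$ is a hypersurface near $x_0$. As $n\ge2$, it contains points $x\neq x_0$ arbitrarily close to $x_0$. Evaluating \eqref{eq:pencil} there gives $J_\lambda\ge m|\bar v-\hat v|^2$. Thus the hypothesis of \cite{AGT} implies that $\Sigma$ is regular in our sense from all points near $X^*$, with a uniform constant.
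\end{Remark}

\subsection{Convex screens}\label{sub:convex}

We call $\Sigma$ a \emph{Lipschitz graph} if $\Sigma=\{(y,\psi(y)):y\in\Sigma'\}$, where $\Sigma'\subset\R^n$ is compact with nonempty interior and $\psi$ is Lipschitz. We denote its Lipschitz constant by $N$.

Suppose that $\psi$ is convex on $\R^n$, that $N<(\kappa^2-1)^{-1/2}$, and that $\Sigma'$ is convex and contains $\overline\Omega$ in its interior. Then (AW) holds from every $X\in\CO$. Indeed, for $|v|\le L$ the function $h\mapsto x_{n+1}+h\gamma(v)-\psi(x+hv)$ is negative at $0$. It increases at a rate at least $(\kappa^2-1)^{-1}-NL>0$. So it has a single zero $1/G(v)$, which is Lipschitz in $v$, and \eqref{eq:ray} gives visibility. For $\zeta>0$, the inequality $\zeta\le G(v)$ is equivalent to
\[
\zeta\,\psi(x+v/\zeta)-\zeta\,x_{n+1}\le\gamma(v).
\]
The left side is convex in $(v,\zeta)$ and $\gamma$ is concave, so $G$ is concave. Finally $V_X=\{|v|\le L: j(v)\le G(v)\}$, where $j$ is the gauge of $\Sigma'-x$, and this set is convex.

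Our results therefore apply to polyhedral screens, for example. If $\psi\equiv\tau_1$, then $G_X=\gamma/(\tau_1-x_{n+1})$ is uniformly concave, and $\Sigma$ is regular from every point of $\CO$.

\section{Weak to Strong}\label{sec:weakstrong}

The concavity of $G_X$ says that $\Sigma$ is touched at each point by a quadric with a focus at $X$. We compare two such quadrics whose foci lie on the same ray.

\begin{Theorem}\label{thm:weakstrong}
Let $\Sigma$ be a Lipschitz graph that satisfies {\rm(AW)} from every point of a closed ball $\overline B_\ell(X)\subset\CO$. Then $\Sigma$ is regular from $X$ with constant $m=\ell/(C(1+N))$, where $C$ is structural.
\end{Theorem}

\begin{proof}
Write $G=G_X$ and $V=V_X$. Since $\Sigma=Y_X(V)$ has positive $\Hn$-measure, the convex set $V$ has interior points. Let $v^*\in\inter V$ be a point where $G$ is differentiable, and let $a+p\cdot v$ be the tangent affine function of $G$ there. We shall prove that
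\begin{equation}\label{eq:strongtangent}
a+p\cdot v-G(v)\ge\frac{\ell}{C(1+N)}\,|v-v^*|^2\qquad\text{for all }v\in V.
\end{equation}
Such points $v^*$ are dense in $V$, and $G$ is Lipschitz. Passing to the limit, at every $v^*\in V$ we get an affine function that equals $G$ at $v^*$ and satisfies \eqref{eq:strongtangent}. Taking $v^*=v_\lambda$ and averaging the inequalities for $v=\bar v$ and $v=\hat v$ then proves the theorem.

Let $Y^*=Y_X(v^*)$, $T=|Y^*-X|$ and $\Lambda^*=(Y^*-X)/T$. By \eqref{eq:ray}, $Y_X$ is differentiable at $v^*$. Its differential is injective, because $v(X,\cdot)$ is a smooth left inverse of $Y_X$. Its range is thus a hyperplane $\Pi$, and the vectors $Z\in\Pi$ satisfy $|z_{n+1}|\le N|z|$. Consider
\[
\Psi(Y)=a\,H(X,Y)+p\cdot(y-X')-1,\qquad X':=x .
\]
At $Y=Y_X(v)$ we have $\Psi(Y)=H(X,Y)\,(a+p\cdot v-G(v))$. So $\Psi\ge0$ on $\Sigma$ and $\Psi(Y^*)=0$. It follows that $\nu=T\,D\Psi(Y^*)$ is orthogonal to $\Pi$. As $\Psi+1$ is homogeneous of degree one in $Y-X$, we also have $\nu\cdot\Lambda^*=1$. These two properties determine $\nu$, and they imply $1\le|\nu|\le(1+N)|\nu_{n+1}|$. On the other hand,
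\begin{equation}\label{eq:nu}
\nu_{n+1}=Ta\,(\kappa\Lambda^*_{n+1}-1),\qquad 0<\kappa\Lambda^*_{n+1}-1\le\kappa-1 .
\end{equation}
Hence $|a|\ge1/(C(1+N))$.

Let $X_r=X-r\Lambda^*$, $r_1=\ell\operatorname{sgn}a$, $\tilde X=X_{r_1}$ and $\tilde T=|Y^*-\tilde X|$. Since $\tilde X\in\CO$, the direction from $\tilde X$ to $Y^*$ is again $\Lambda^*$. The function $G_{\tilde X}$ is concave and Lipschitz on a convex set. So some affine function $\tilde a+\tilde p\cdot v$ touches it from above at $v(\tilde X,Y^*)$. As before,
\[
\tilde\Psi(Y)=\tilde a\,H(\tilde X,Y)+\tilde p\cdot(y-\tilde x)-1
\]
is nonnegative on $\Sigma$ and vanishes at $Y^*$. The vector $\tilde T\,D\tilde\Psi(Y^*)$ has the two properties that determine $\nu$, so it equals $\nu$. Comparing last components as in \eqref{eq:nu}, we get $\tilde T\tilde a=Ta$.

Put $E_r(Y)=|Y-X_r|-\Lambda^*\cdot(Y-X_r)$. For $|r|\le\ell$, this function vanishes at $Y^*$ together with its gradient. Since $\Psi-\kappa aE_0$ and $\tilde\Psi-\kappa\tilde aE_{r_1}$ are affine,
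\[
T\Psi=\kappa Ta\,E_0+\nu\cdot(Y-Y^*),\qquad
\tilde T\tilde\Psi=\kappa Ta\,E_{r_1}+\nu\cdot(Y-Y^*).
\]
Let $Y\in\Sigma$ and $\Lambda(r)=(Y-X_r)/|Y-X_r|$, so that $\partial_rE_r(Y)=-\frac12|\Lambda(r)-\Lambda^*|^2$. Subtracting the two identities and using $\tilde\Psi(Y)\ge0$, we obtain
\begin{equation}\label{eq:slide}
\Psi(Y)\ge\kappa a\,(E_0-E_{r_1})(Y)=\frac{\kappa a}{2}\int_0^{r_1}|\Lambda(r)-\Lambda^*|^2\,dr .
\end{equation}

Let $\varrho$ be the distance from $Y$ to the line $X+\R\Lambda^*$. Then $|\Lambda(r)-\Lambda^*|\ge\varrho/|Y-X_r|\ge\varrho/C$. The angle between $\Lambda(0)$ and $\Lambda^*$ is at most $2\arccos(1/\kappa)<\pi$, so $|\Lambda(0)-\Lambda^*|\le C\varrho$. By \eqref{eq:slope}, this gives $|v(X,Y)-v^*|\le C\varrho$. As $a$ and $r_1$ have the same sign, \eqref{eq:slide} yields $\Psi(Y)\ge|a|\,\ell\,|v(X,Y)-v^*|^2/C$. Dividing by $H(X,Y)$ gives \eqref{eq:strongtangent}.
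\end{proof}

\section{Main results}\label{sec:main}

We first locate the rays that reach a tube around an arc of the target. The following theorem replaces the ball in \cite[Theorem 5.3]{AGT} by a layer of thickness comparable to $d$. It involves no measures, and the target is observed from one point only.

\begin{Theorem}\label{thm:layer}
Let $u$ be a refractor on $D$, let $\bar x\in D$, and suppose $\Sigma$ is regular from $\bar X=(\bar x,u(\bar x))$. There are constants $C,M$, depending only on the structure, $K$ and $m$, with the following property. Let $\hat x\in D$, $\bar Y\in F_u(\bar x)$, $\hat Y\in F_u(\hat x)$ and $\delta=|\bar Y-\hat Y|$. Suppose $d>0$ satisfies $|\bar x-\hat x|\le d\le\delta/M$, and set
\[
\eta=(d/\delta)^{1/2},\qquad\rho=\delta^2\eta .
\]
With $\bar v=v(\bar X,\bar Y)$ and $\hat v=v(\bar X,\hat Y)$, let
\[
\Gamma=\{Y_{\bar X}(v_\lambda):\tfrac14\le\lambda\le\tfrac34\},\qquad
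\mathcal N=\{Y\in\Sigma:\dist(Y,\Gamma)\le\rho\}.
\]
Then $S=\mathcal T_u(\mathcal N)$ is contained in $B_{C\eta}(\bar x)$, and it can be covered by at most $C(\eta/d)^{n-1}$ balls of radius $d$ centered in $S$.
\end{Theorem}

\begin{proof}
Let $\bar\phi,\hat\phi,\phi_\lambda$ be the hyperboloids of Lemma \ref{lem:pencil} through $\bar X$, and let $\hat X=(\hat x,u(\hat x))$. We have $u\ge\bar\phi$ on $D$. So by \eqref{eq:d3},
\[
\hat\phi(\hat x)-u(\hat x)\le\hat\phi(\hat x)-\bar\phi(\hat x)\le C\delta d .
\]
By \eqref{eq:shift} this gives $c(\hat X,\hat Y)-c(\bar X,\hat Y)\le C\delta d$. Applying \eqref{eq:shift} again, we get $\hat\phi-\phi(\cdot,\hat Y,\hat X)\le C\delta d$ everywhere. Since $u\ge\phi(\cdot,\hat Y,\hat X)$, we conclude that
\begin{equation}\label{eq:twobelow}
u\ge\max\{\bar\phi,\hat\phi\}-C\delta d\qquad\text{on }D.
\end{equation}

Let $Y\in\mathcal N$ and $x\in\mathcal T_u(Y)$. By \eqref{eq:max}, $c((x,u(x)),Y)\ge c(\bar X,Y)$, that is,
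\begin{equation}\label{eq:under}
u(x)\le\phi(x,Y,\bar X).
\end{equation}
By \eqref{eq:d3}, the right side is at most $\phi_\lambda(x)+C\rho|x-\bar x|$ for some $\lambda\in[\frac14,\frac34]$. We combine this with \eqref{eq:twobelow} and \eqref{eq:gain}. Since $\delta d=\delta^2\eta^2$, the result is
\[
|\bar\phi(x)-\hat\phi(x)|+\delta^2|x-\bar x|^2\le C\delta^2\bigl(\eta^2+\eta|x-\bar x|\bigr).
\]
Consequently,
\begin{equation}\label{eq:layer}
|x-\bar x|<C_1\eta\quad\text{and}\quad|\bar\phi(x)-\hat\phi(x)|\le C\delta d\qquad\text{for all }x\in S .
\end{equation}

Let $h=(\hat\phi-\bar\phi)/|\hat v-\bar v|$, and choose coordinates $x=(x_1,x')$ with $Dh(\bar x)=e_1$. By \eqref{eq:d2} and \eqref{eq:visible}, $|D^2h|\le C$ in $B_1(\bar x)$. Since $\eta\le M^{-1/2}$, for $M$ large we have $\partial_1h\ge\frac12$ and $|Dh|\le2$ in $B_{C_1\eta}(\bar x)$. By \eqref{eq:layer}, $|h|\le Cd$ on $S$. The mean value theorem now gives
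\[
|x_1-\tilde x_1|\le Cd+4|x'-\tilde x'|\qquad\text{for all }x,\tilde x\in S .
\]
So the part of $S$ lying over an $(n-1)$-dimensional cube of side $d$ has diameter at most $Cd$. It is therefore covered by a bounded number of balls of radius $d$ centered in $S$. For $M$ large, $\eta/d=(\delta d)^{-1/2}\ge1$, and $C(\eta/d)^{n-1}$ cubes suffice.
\end{proof}

\subsection{H\"older estimates from growth conditions}

Fix $0<s\le n\le t$ and $C_0,R>0$. We say that the \emph{growth conditions} hold at $x^*\in D$ if
\begin{align}
\mu(D\cap B_r(x))&\le C_0\,r^s&&\text{for }x\in D\cap B_R(x^*),\ 0<r\le R,\label{eq:mu}\\
\sigma(\Sigma\cap B_r(Y))&\ge r^t/C_0&&\text{for }Y\in\Sigma,\ 0<r\le R.\label{eq:sigma}
\end{align}

\begin{Theorem}\label{thm:main}
Let $u$ be a refractor on $D$, let $x^*\in D$ and $X^*=(x^*,u(x^*))$. Let $\mu,\sigma$ satisfy \eqref{eq:energy} and the growth conditions at $x^*$, and suppose that
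\[
\alpha=\frac{2s-t-n+2}{3t+n-2}>0 .
\]
Assume that, for some $\ell>0$, one of the following holds:
\begin{enumerate}
\item[(a)] $\Sigma$ is regular from every point of $\CO\cap B_{\ell}(X^*)$, with the same constant $m$;
\item[(b)] $\Sigma$ is a Lipschitz graph, $B_\ell(X^*)\subset\CO$, and {\rm(AW)} holds from every point of $B_\ell(X^*)$.
\end{enumerate}
Then there are $r^*,C>0$ such that $F_u$ is single valued on $D^*=D\cap B_{r^*}(x^*)$. Moreover, with $Du(x):=v((x,u(x)),F_u(x))$, for all $\bar x,\hat x\in D^*$ we have
\begin{gather}
|F_u(\bar x)-F_u(\hat x)|+|Du(\bar x)-Du(\hat x)|\le C|\bar x-\hat x|^\alpha,\label{eq:holder}\\
|u(\hat x)-u(\bar x)-Du(\bar x)\cdot(\hat x-\bar x)|\le C|\bar x-\hat x|^{1+\alpha}.\label{eq:taylor}
\end{gather}
Thus $u\in C^{1,\alpha}(D^*)$. The constants depend only on the structure, on $s,t,C_0,R,\ell$, on the constant $K$ at $X^*$, and on $m$ in case {\rm(a)} or $N$ in case {\rm(b)}.
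\end{Theorem}

\begin{proof}
By Theorem \ref{thm:weakstrong}, (b) implies (a) with $\ell/2$ in place of $\ell$. Since $u$ is $L$-Lipschitz, we can choose $r^*\le R/2$ so that $\Sigma$ is regular from $\bar X=(\bar x,u(\bar x))$, with uniform $K$ and $m$, for all $\bar x\in D^*$.

Let $\bar x,\hat x\in D^*$, $\bar Y\in F_u(\bar x)$, $\hat Y\in F_u(\hat x)$ and $\delta=|\bar Y-\hat Y|$. We claim that
\begin{equation}\label{eq:claim}
\delta\le C\,d^{\alpha}\qquad\text{for every }d>|\bar x-\hat x| .
\end{equation}
We enlarge $M$ in Theorem \ref{thm:layer} so that $d\le\delta/M$ forces $d$, $\rho$ and $C\eta$ to be at most $R/2$. If $d>\delta/M$, the claim follows from $\delta\le\diam\Sigma$ and $\alpha<1$.

Suppose $d\le\delta/M$. The arc $\Gamma$ is connected, and by \eqref{eq:visible} its endpoints are at distance at least $\delta/C$. Choose points of $\Gamma$ at distances $0,3\rho,6\rho,\dots$ from one endpoint. They are the centers of at least $\delta/(C\rho)$ disjoint balls of radius $\rho$, whose intersections with $\Sigma$ lie in $\mathcal N$. Hence \eqref{eq:sigma}, \eqref{eq:energy}, Theorem \ref{thm:layer} and \eqref{eq:mu} give
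\begin{equation}\label{eq:compare}
\frac1C\,\delta\rho^{t-1}\le\sigma(\mathcal N)\le\mu(S)\le C\Bigl(\frac\eta d\Bigr)^{n-1}d^s .
\end{equation}
Substituting $\rho=\delta^{3/2}d^{1/2}$ and $\eta/d=(\delta d)^{-1/2}$, we get
\[
\delta^{(3t+n-2)/2}\le C\,d^{(2s-t-n+2)/2},
\]
which is \eqref{eq:claim}.

Let $d\downarrow|\bar x-\hat x|$. The case $\bar x=\hat x$ shows that $F_u$ is single valued. The general case gives \eqref{eq:holder}, because $u$ and $v$ are Lipschitz. Finally, the supporting hyperboloid at $\bar x$ and \eqref{eq:d1} give
\[
u(\hat x)\ge u(\bar x)+Du(\bar x)\cdot(\hat x-\bar x)-C|\hat x-\bar x|^2 .
\]
The same holds with $\bar x$ and $\hat x$ exchanged. Together with \eqref{eq:holder}, these two inequalities prove \eqref{eq:taylor}.
\end{proof}

\begin{Remark}
The hypotheses of \cite[Theorem 5.4]{AGT} are a special case of (a), by Remark \ref{rem:same}. There one assumes $\sigma(F_u(B_r))\le Cr^{n/q}$ with $1\le q<n/(n-1)$. This is \eqref{eq:mu} for $\mu=\sigma(F_u(\cdot))$ and $s=n/q$. One also assumes that, for small $\rho$, the $\rho$-neighborhood of each arc $\Gamma$ has $\sigma$-measure at least $\rho^{n-1}|\bar Y-\hat Y|/C$. Taking $\bar Y=Y$, $|\bar Y-\hat Y|=r/C$ and $\rho=r/2$ gives \eqref{eq:sigma} with $t=n$. Under those hypotheses, therefore, $u\in C^{1,\alpha}$ with $\alpha=(n/q-n+1)/(2n-1)$.
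\end{Remark}

\begin{Remark}
The proof gives two variants.

(i) Replace \eqref{eq:mu} by $\mu=f\,dx$ with $f\in L^p$, and put $\theta=1-1/p$. Since $|S|\le Cd\eta^{n-1}$, the right side of \eqref{eq:compare} becomes $C(d\eta^{n-1})^\theta$. The theorem then holds with the exponent
\[
\frac{(n+1)\theta-t+1}{3t-1+(n-1)\theta},
\]
if this is positive. For $t=n$ it is the exponent of \cite{Liu,R}, now for nonsmooth targets and under (AW).

(ii) Suppose \eqref{eq:sigma} holds only for $\varepsilon<r\le R$, as for a discretized target measure. Then \eqref{eq:claim} holds provided also that $\rho>\varepsilon$, that is, $d>\varepsilon^2\delta^{-3}$. It follows that
\[
|\bar Y-\hat Y|\le C\bigl(|\bar x-\hat x|^\alpha+\varepsilon^{2\alpha/(1+3\alpha)}\bigr).
\]
For $s=t=n$, the jumps of the gradient are thus $O(\varepsilon^{1/(n+1)})$. For the quadratic cost, estimates above a discretization scale are studied in \cite{JM}.
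\end{Remark}

\subsection{Necessity of the geometric assumptions}

As in the counterexamples of \cite{MTW,Loe}, we approximate a refractor for which some set $F_u(x_0)$ is disconnected.

\begin{Theorem}\label{thm:necessity}
Let $\Sigma$ be a Lipschitz graph over the closure of a Lipschitz domain, and let $\sigma=\Hn|_\Sigma$. Suppose $\Sigma$ is visible from $X_0\in\inter\CO$ but does not satisfy {\rm(AW)} from $X_0$. Then every neighborhood of $X_0$ contains the graph of a refractor $u$ on a closed ball $D$ such that $u\notin C^1(\inter D)$, although $\sigma(F_u(B_r))\le Cr^n$ for all balls $B_r\subset D$.
\end{Theorem}

\begin{proof}
Extend $G=G_{X_0}$ by $-\infty$ outside $V_{X_0}$. The extension is upper semicontinuous and not concave. So it lies strictly below one of its chords on a nonempty open subset of a segment. The endpoints $\bar v,\hat v$ of a component of this subset belong to $V_{X_0}$. For each $0<\lambda<1$, either $v_\lambda\notin V_{X_0}$ or $J_\lambda<0$.

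Let $\bar Y,\hat Y$ be the corresponding foci and $u_\infty=\max\{\bar\phi,\hat\phi\}$. Choose a small open ball $U\subset\CO$ around $X_0$ from which $\Sigma$ is uniformly visible. Let $D$ be a closed ball centered at $x_0$ over which the graph of $u_\infty$ lies in $U$.

If $Y\in F_{u_\infty}(x_0)$, then $v(X_0,Y)\in[\bar v,\hat v]$ by first order expansion. An interior point $v_\lambda$ of this segment is impossible: by \eqref{eq:pencil}, we would have $\phi_\lambda>u_\infty$ at the points $x\neq x_0$ where $\bar\phi=\hat\phi$. So $F_{u_\infty}(x_0)=\{\bar Y,\hat Y\}$. Take disjoint open neighborhoods $\bar O,\hat O$ of these two points. Take a closed ball $B\subset\inter D$ centered at $x_0$ with $F_{u_\infty}(B)\subset\bar O\cup\hat O$. It contains points where $F_{u_\infty}=\{\bar Y\}$ and points where $F_{u_\infty}=\{\hat Y\}$.

Let $w_k$ be smooth functions with $u_\infty\le w_k\le u_\infty+1/k$. For large $k$, set
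\[
b_k(Y)=\max_{x\in D}c((x,w_k(x)),Y),\qquad u_k=\max_{Y\in\Sigma}\phi_{Y,b_k(Y)} .
\]
Here $\phi_{Y,b_k(Y)}$ is the highest hyperboloid with focus $Y$ that lies below $w_k$ on $D$. Hence $u_\infty\le u_k\le w_k$, and $u_k$ is a refractor with graph in $U$. If $x_k\to x$ and $Y_k\in F_{u_k}(x_k)$ converge to $Y$, then $Y\in F_{u_\infty}(x)$. So for large $k$, the set $F_{u_k}(B)$ lies in $\bar O\cup\hat O$ and meets both parts. Fix such a $k$ and drop the index. If $u$ were $C^1$ in $\inter D$, visibility would make $F_u$ single valued and continuous on $B$. Then $F_u(B)$ would be connected, a contradiction.

Next we show that $\mathcal T_u(Y)$ is a single point for $\sigma$-a.e.\ $Y$; compare \cite{GT}. At almost every $Y$, the graph $\Sigma$ has a tangent plane and $b$ is differentiable along $\Sigma$. Let $x\in\mathcal T_u(Y)$ and $X=(x,u(x))$. Since $\phi_{Y,b(Y)}$ touches $u$ from below, the nonnegative function $b-c(X,\cdot)$ on $\Sigma$ vanishes at $Y$. So $Y$ determines the tangential part of $D_Yc=\kappa e_{n+1}-\Lambda$. The derivative of $v(X,\cdot)$ in the direction $\Lambda$ is zero, so by \eqref{eq:visible} the direction from a point of $U$ to $Y$ is never tangent to $\Sigma$. As $U$ is connected, its normal part has a fixed sign. Therefore $Y$ determines $\Lambda$, and then $b(Y)=|Y-X|(\kappa\Lambda_{n+1}-1)$ determines $X$.

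The point where $\phi_{Y,b(Y)}$ touches $w$ belongs to $\mathcal T_u(Y)$. Thus almost every $Y\in F_u(B_r)$ has the form $Y_{(x,w(x))}(Dw(x))$ with $x\in B_r$. By \eqref{eq:visible}, this is a Lipschitz function of $x$ on the set where it is defined. Hence $\sigma(F_u(B_r))\le Cr^n$.
\end{proof}

This $\sigma$ satisfies \eqref{eq:sigma} with $t=n$. So if such a target is visible from an open set $U\subset\CO$, then (AW) in $U$ is \emph{equivalent} to the interior $C^1$ regularity of all refractors with graph in $U$ and $\sigma(F_u(B_r))\le Cr^n$.

\begin{Remark}
The graph assumption cannot be removed from case (b). Let $\Sigma$ be a small disk in a vertical plane $\{y_1=k\}$ not containing $X_0$. For $X$ near $X_0$, the set $V_X$ is convex, being the image of a small ball under a diffeomorphism. Also $G_X(v)=v_1/(k-x_1)$ is linear. So (AW) holds near $X_0$, with $J_\lambda=0$. Let $u=\max\{\bar\phi,\hat\phi\}$ on a small ball $D$ around $x_0$, with $\bar Y\ne\hat Y$. By \eqref{eq:pencil}, a hyperboloid supporting $u$ at an interior point lies between $\bar\phi$ and $\hat\phi$, so it also supports $u$ at $x_0$. Thus $F_u(\inter D)$ is a Lipschitz arc, which is $\Hn$-null. Yet $u$ is not differentiable.
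\end{Remark}

\subsection{Optimality of the exponent}

We use a convex function with anisotropic homogeneity, in the spirit of Wang's examples for the Monge--Amp\`ere equation \cite{W}. Let $\frac12<a<1$, $b=a-\frac12$ and $A=\operatorname{diag}(a,b,\dots,b)$. For $\xi=(\xi_1,\xi')\ne0$, define $W(\xi)>0$ by
\[
\frac{\xi_1^2}{W^{2a}}+\frac{|\xi'|^2}{W^{2b}}=1,
\]
and let $W(0)=0$. Then $W$ is smooth away from $0$, $W=1$ on the unit sphere, and $W(h^A\xi)=hW(\xi)$ for $h>0$. Below, $\approx$ means that the ratio lies between two positive constants.

\begin{Lemma}\label{lem:W}
The function $W$ is convex and $C^1$. For $0<|\xi|\le1$,
\begin{gather}
|DW|\le CW^{1-a},\qquad|D_{\xi'}W|\le CW^{1-b},\label{eq:W1}\\
D^2W\ge W^{2-2a}I/C,\qquad\det D^2W\approx W^{1-2a+(n-1)(2-2a)}.\label{eq:W2}
\end{gather}
Moreover, for $|\xi|,|\xi_0|\le1$,
\begin{equation}\label{eq:W3}
\mathcal R:=W(\xi)-W(\xi_0)-DW(\xi_0)\cdot(\xi-\xi_0)\ge W(\xi_0)^{2-2a}|\xi-\xi_0|^2/C .
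\end{equation}
\end{Lemma}

\begin{proof}
We first show that $D^2W(\xi)>0$ when $|\xi|=1$. Given $e\ne0$, let $\lambda(r)=\log W(\xi+re)$ and $\omega(r)=\exp(-\lambda(r)A)(\xi+re)$, so that $|\omega|\equiv1$. At $r=0$, the vector $\nu=\omega'=e-\lambda'A\xi$ is orthogonal to $\xi$, and $|\nu|^2+\xi\cdot\omega''=0$. With $m_1=\xi\cdot A\xi$ and $m_2=|A\xi|^2$, the last identity gives
\[
m_1W_{ee}=m_1(\lambda''+\lambda'^2)=|\nu|^2-2\lambda'A\xi\cdot\nu+(m_1-m_2)\lambda'^2 .
\]
We have $(\nu,\lambda')\neq0$ and $(A\xi\cdot\nu)^2\le(m_2-m_1^2)|\nu|^2$. So it suffices to check that $m_1-m_2>m_2-m_1^2$. With $\theta=\xi_1^2$, this reads
\[
\theta\,a(1-a)+(1-\theta)\,b(1-b)>\tfrac14\theta(1-\theta).
\]
It holds because $a(1-a)$ and $b(1-b)$ are positive and their sum exceeds $\frac{1-a}2+\frac b2=\frac14$.

By homogeneity, $D^2W$ is comparable as a quadratic form to
\[
\operatorname{diag}(W^{1-2a},W^{1-2b},\dots,W^{1-2b}).
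\]
Since $1-2b=2-2a$, this gives \eqref{eq:W2}. Homogeneity also gives \eqref{eq:W1}. Hence $W$ is $C^1$ and convex.

For \eqref{eq:W3} we may assume $h=W(\xi_0)>0$. With $\xi(r)=\xi_0+r(\xi-\xi_0)$, Taylor's formula and \eqref{eq:W2} give
\[
\mathcal R\ge\frac{|\xi-\xi_0|^2}C\int_0^1(1-r)\,W(\xi(r))^{2-2a}\,dr .
\]
Consider the norm $\|\xi\|=|h^{-A}\xi|$. We have $\|\xi_0\|=1$, and $W\ge2^{-1/b}h$ wherever $\|\cdot\|\ge\frac12$. If $\|\xi-\xi_0\|\le4$, then $\|\xi(r)\|\ge\frac12$ for $r\le\frac18$. Otherwise $\|\xi(r)\|\ge1$ for $r\ge\frac12$. In both cases the integral is at least $h^{2-2a}/C$.
\end{proof}

\begin{Theorem}\label{thm:sharp}
Let $\kappa>1$ and $0<s\le n\le t$, and let $\bar\alpha\in(0,1)$ satisfy $\bar\alpha\ge\alpha(s,t)$. There exist a horizontal disk $\Sigma$, regular from every point of $\CO$, a measure $\sigma$ satisfying \eqref{eq:sigma}, and a refractor $u$ on a closed ball $D$ centered at $0$, such that
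\[
\sigma(F_u(B_r))\le Cr^s\qquad\text{for all balls }B_r\subset D,
\]
and $u$ is not $C^{1,\alpha'}$ near $0$ for any $\alpha'>\bar\alpha$.
\end{Theorem}

Taking $\bar\alpha=\alpha(s,t)$ shows that the exponent in Theorem \ref{thm:main} is optimal. If $\alpha(s,t)\le0$, then $\bar\alpha$ may be arbitrarily small.

\begin{proof}
Take $\tau_0$ small and $\tau_1=\tau_2=1+\tau_0/2$. Let $\Omega=B_{r_1}(0)$ and $\Sigma=\overline B_{2r_1}(0)\times\{\tau_1\}$, with $r_1$ so small that \eqref{eq:compat} holds. The target is regular by Section \ref{sub:convex}. The measure $\sigma=|y'|^{t-n}dy$ satisfies \eqref{eq:sigma}. Let $X^*=(0,\tau_0/2)$ and $a=1/(1+\bar\alpha)$.

{\bf Step 1.} We change coordinates. For $X$ near $X^*$, put $T=\tau_1-x_{n+1}$, $P=\kappa T-\kappa+1$ and
\[
\xi=\frac xP,\qquad\zeta=\frac{T^2+|x|^2-P^2}{2P},\qquad E=\frac1{2P}.
\]
The map $X\mapsto(\xi,\zeta)$ sends $X^*$ to $0$, with differential $\operatorname{diag}(1,\dots,1,\kappa-1)$. So it is a local diffeomorphism, and $E$ is a smooth function of $(\xi,\zeta)$. This function is radial in $\xi$, so $|D_{\xi'}E|\le C|\xi'|$. For $Y=(y,\tau_1)$ and small $\beta$, squaring shows that
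\begin{equation}\label{eq:newcoord}
c(X,Y)\le\kappa-1+\beta\iff\zeta-\xi\cdot y+\beta+kE\ge0,\qquad k=|y|^2-\beta^2,
\end{equation}
and the cases of equality correspond.

For small $\epsilon>0$, the surface $\zeta=\epsilon W(\xi)$ is, near $X^*$, the graph of a $C^1$ function $u$. Since $W(\xi_1,0)=|\xi_1|^{1+\bar\alpha}$, $u$ is not $C^{1,\alpha'}$ for $\alpha'>\bar\alpha$.

{\bf Step 2.} We show that $u$ is a refractor. The hyperboloid in \eqref{eq:newcoord} passes through $(\xi,\zeta)$ with slope $p$ when
\[
\zeta-\xi\cdot y+\beta+kE=0,\qquad y=p+k\,(D_\xi E+E_\zeta\,p).
\]
By the implicit function theorem, these equations define $(y,\beta)$ as a smooth function of $(\xi,\zeta,p)$ near $0$. This function vanishes when $(\zeta,p)=0$. Thus
\begin{equation}\label{eq:k}
|k|+|D_\xi k|\le C(|\zeta|+|p|)^2,\qquad|D_{(\zeta,p)}k|\le C(|\zeta|+|p|).
\end{equation}
Substitute $\zeta=\epsilon W(\xi)$ and $p=\epsilon DW(\xi)$, and denote the resulting functions by $y(\xi),\beta(\xi),k(\xi)$. By \eqref{eq:W1}, $|\zeta|+|p|\le C\epsilon W^{1-a}$, and so $|k|\le C\epsilon^2W^{2-2a}$.

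Fix $\xi_0$ near $0$, and freeze $y,\beta,k$ at their values there. The function
\[
\Phi(\xi)=\epsilon W(\xi)-\xi\cdot y+\beta+k\,E(\xi,\epsilon W(\xi))
\]
vanishes at $\xi_0$ together with its gradient. Expand $E$ at $(\xi_0,\epsilon W(\xi_0))$ and use \eqref{eq:W3}. For $\xi$ near $0$ and $\epsilon$ small, this gives
\[
\Phi(\xi)\ge\epsilon(1-C|k|)\,\mathcal R-C|k||\xi-\xi_0|^2
\ge\Bigl(\frac\epsilon C-C\epsilon^2\Bigr)W(\xi_0)^{2-2a}|\xi-\xi_0|^2\ge0 .
\]
Let $D$ be a ball so small that $|y(\xi)|<2r_1$ on it. By \eqref{eq:newcoord} and \eqref{eq:max}, $u$ is a refractor on $D$. Since $u$ is differentiable, $F_u(x)=\{(y(\xi),\tau_1)\}$ in $\inter D$.

{\bf Step 3.} We estimate the measure. By \eqref{eq:k} and \eqref{eq:W2}, for $\xi\neq0$,
\[
Dy=\epsilon(I+O(\epsilon))D^2W+O(\epsilon^2W^{2-2a})=\epsilon(I+O(\epsilon))D^2W .
\]
We now fix $\epsilon$ small, so that $\det Dy\approx\det D^2W$. Since $|\xi'|\le W^b$ and $|k|\le CW^{1-2b}$, we also have
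\[
|y'|\le C\bigl(|D_{\xi'}W|+|k||\xi'|\bigr)\le CW^{1-b}.
\]
Using $1-a=a\bar\alpha$ and $1-b=a(1+3\bar\alpha)/2$, we obtain
\[
|y'|^{t-n}\,|\det Dy|\le C\,W^{a\vartheta},\qquad\vartheta=\frac{\bar\alpha(3t+n-2)+t-n-2}{2}.
\]
Here $\vartheta>-1$ because $\bar\alpha>0$, and $\vartheta\ge s-n$ because $\bar\alpha\ge\alpha(s,t)$. Let $\vartheta_0=\min\{\vartheta,0\}$. As $|\xi_1|\le W^a\le1$, we have $W^{a\vartheta}\le|\xi_1|^{\vartheta_0}$. The integral of this function over any ball of radius $r\le1$ is at most $Cr^{n+\vartheta_0}\le Cr^s$. The map $x\mapsto\xi$ is bi-Lipschitz on $D$, so the area formula completes the proof.
\end{proof}

For $s=t=n$ and $\bar\alpha=1/(2n-1)$, the proof gives $\det Dy\approx1$. In this case the example has a density bounded both above and below.

\section{Appendix}\label{sec:app}

We prove the interior estimate for generated Jacobian equations. Optimal transport with cost $\mathfrak c$ is the case $g(x,y,z)=-\mathfrak c(x,y)-z$.

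In this section $\Omega\subset\R^n$ is any bounded domain, $\Sigma\subset\R^n$ is compact, and $I$ is a compact interval. Let $g$ be $C^4$ near $\overline\Omega\times\Sigma\times I$, with $g_z<0$. Let $u\in C(\overline\Omega)$ be such that $g(x_0,y,z)=u(x_0)$ has a solution $z(x_0,y)\in I$ for all $x_0\in\overline\Omega$ and $y\in\Sigma$. By the implicit function theorem, $z(x_0,\cdot)$ extends to a $C^4$ function near $\Sigma$. Put
\[
\phi(x,y,x_0)=g(x,y,z(x_0,y)),\qquad F_u(x_0)=\{y\in\Sigma:u\ge\phi(\cdot,y,x_0)\text{ in }\Omega\}.
\]
We assume that $u$ is $g$-convex, that is, $F_u(x_0)\ne\emptyset$ for every $x_0$. We also assume the following for all $x_0\in\overline\Omega$.
\begin{enumerate}
\item[(G1)] The map $y\mapsto v=D_x\phi(x_0,y,x_0)$ is injective on $\Sigma$, has invertible differential there, and has convex image. We denote its inverse by $y(v)$.
\item[(G2)] The matrix $\mathcal A(v)=D^2_x\phi(x_0,y(v),x_0)$ satisfies the condition (A3): for a fixed $m>0$ and all $\xi\perp e$, we have $D_{v_kv_l}\mathcal A_{ij}\,\xi_i\xi_je_ke_l\ge m|\xi|^2|e|^2$.
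\item[(G3)] If $x_0\in\Omega$, $y\in\Sigma$ and $u\ge\phi(\cdot,y,x_0)$ near $x_0$, then $y\in F_u(x_0)$.
\end{enumerate}
The local-to-global property (G3) is known to follow from (G2) under the usual twist and convexity assumptions on the domains; see \cite{Loe,GK,J}.

\begin{Theorem}\label{thm:GJE}
Assume {\rm(G1)--(G3)}. Let $\sigma$ be a finite Borel measure on $\Sigma$ satisfying \eqref{eq:sigma}, and suppose $\sigma(F_u(B_r))\le C_0r^s$ for all balls $B_r\subset\Omega$. If $0<s\le n\le t$ and $\alpha=\alpha(s,t)>0$, then $u\in C^{1,\alpha}_{\rm loc}(\Omega)$.
\end{Theorem}

\begin{proof}
Let $\bar x$ range over a compact subset of $\Omega$, and let $B=\overline B_{r_0}(\bar x)\subset\Omega$, with $r_0$ small. By (G1) and compactness, $y(v)$ is uniformly bi-Lipschitz. The bounds \eqref{eq:d1}--\eqref{eq:d3} hold in $B$, with some finite $L$.

We first prove \eqref{eq:gain} in $B$. Let $e=\hat v-\bar v$, $\xi=x-\bar x$ and $f(\lambda)=\phi(x,y(v_\lambda),\bar x)$. As a function of $x$, $f''(\lambda)$ vanishes at $\bar x$ together with its gradient. Its Hessian there is $D_{v_kv_l}\mathcal A(v_\lambda)e_ke_l$. Since $g\in C^4$,
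\[
f''(\lambda)=\tfrac12D_{v_kv_l}\mathcal A_{ij}(v_\lambda)\,\xi_i\xi_je_ke_l+o(1)|e|^2|\xi|^2,
\]
uniformly as $r_0\to0$. Split $\xi$ into its parts parallel and orthogonal to $e$. By (G2), the first term is at least $\frac m2|e|^2|\xi|^2-C|e||\xi||e\cdot\xi|$. Also $f(1)-f(0)=e\cdot\xi+O(|e||\xi|^2)$. So for small $r_0$,
\[
f''\ge\tfrac m4|e|^2|\xi|^2-Cr_0|f(1)-f(0)|\qquad\text{on }[0,1].
\]
For $\lambda\in[\frac14,\frac34]$, it follows that
\[
\max\{f(0),f(1)\}-f(\lambda)\ge\bigl(\tfrac14-Cr_0\bigr)|f(1)-f(0)|+\tfrac{3m}{128}|e|^2|\xi|^2 .
\]
This is \eqref{eq:gain}, once $r_0$ is fixed small enough.

Now use the notation of Theorem \ref{thm:layer}, with $M$ so large that $\hat x\in B$. As $g_z$ lies between two negative constants, the difference $\phi(x,\hat y,\bar x)-\phi(x,\hat y,\hat x)$ has the same sign and comparable size at all points $x$. So \eqref{eq:twobelow} holds in $B$, by the same proof.

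For $y\in\mathcal N$, let $x(y)$ maximize $z(\cdot,y)$ over $B$. Then $u\ge\phi(\cdot,y,x(y))$ in $B$. Moreover $z(x(y),y)\ge z(\bar x,y)$, which is \eqref{eq:under} at $x(y)$. The rest of the proof of Theorem \ref{thm:layer} therefore applies to $S=\{x(y):y\in\mathcal N\}$. In particular $S\subset B_{C\eta}(\bar x)\subset\inter B$ for large $M$. By (G3), $\mathcal N\subset F_u(S)$.

The covering of $S$ now gives $\sigma(\mathcal N)\le C(\eta/d)^{n-1}d^s$, and the lower bound in \eqref{eq:compare} is unchanged. We obtain \eqref{eq:claim}, and then \eqref{eq:holder} and \eqref{eq:taylor}, as in the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
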